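\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Ghat{\widehat G}
\def\NP{\mathrm{NP}}
\def\RP{\mathrm{RP}}
\def\tutte{\textsc{Tutte}}
\def\planartutte{\textsc{PlanarTutte}}
\def\planarflow{\textsc{PlanarFlow}}

\begin{document}
\title{Inapproximability of the Tutte polynomial\\ by a single planar reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg and Jerrum showed that, unless $\RP=\NP$, the Tutte polynomial
$T(G;x,y)$ has no FPRAS in the half-planes $x<-1$ and $y<-1$, apart from
a few exceptional curves. Their proof rests on two theorems, one for each
coordinate. These are established by two different reductions, and a
further adaptation is needed on the line $x=1$. We obtain all of this
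from one short reduction from planar vertex cover. The graph that we
construct is planar, so one theorem is just the dual of the other. The
simpler proof also gives more: at every rational point of the two
half-planes with $(x-1)(y-1)\notin\{1,2\}$, approximation is NP-hard even
for planar graphs.
\end{abstract}

\section{Summary of results}
\label{sec:summary}

The Tutte polynomial $T(G;x,y)$ of a graph $G$ specialises to the
chromatic polynomial on the line $y=0$, to the flow polynomial on the line
$x=0$, and to the partition function of the $q$-state Potts model on the
hyperbola $H_q$ with equation $(x-1)(y-1)=q$. Throughout, $x$ and $y$ are
fixed rationals and $q=(x-1)(y-1)$. Goldberg and Jerrum~\cite{GJ08} proved
that, in a large part of the $(x,y)$ plane, $T(G;x,y)$ has no fully
polynomial randomised approximation scheme (FPRAS) unless $\RP=\NP$. Our
purpose is to give a simpler proof. Assuming $\RP\neq\NP$, we establish
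the following.

\begin{enumerate}[(1)]
\item Let $q\notin\{1,2\}$. If one of the two coordinates can be given
modulus greater than~$1$ by some edge gadget, and modulus less than~$1$ by
another, then there is no FPRAS (Theorem~\ref{thm:shift}). This contains
both Theorem~2 and Theorem~3 of~\cite{GJ08}.
\item If $q\notin\{1,2\}$, and $x<-1$ or $y<-1$, then there is no FPRAS,
even for planar graphs. If $q=2$ and $x<-1$ then there is no FPRAS for
general graphs (Corollary~\ref{cor:halfplanes}). This contains
Corollaries~4 and~5 and Lemma~6 of~\cite{GJ08}, and also covers the
half-line $x<-1$, $y=1$, which that paper left open.
\end{enumerate}

Here is the idea. The Tutte polynomial is a weighted sum over flows, and
with the two gadgets we can force some edges to carry flow and make flow
on the others expensive. We build a cubic planar graph in which the
cheapest flows encode the minimum vertex covers of a given planar graph.
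Each minimum cover contributes $(q-1)^L(q-2)^m$, where $m$ is fixed and
$L$ has fixed parity. These contributions cannot cancel, so the order of
magnitude of the Tutte polynomial reveals the size of a minimum cover.
This deals with the coordinate~$x$, and the dual graph deals with~$y$.
We need only one error estimate, and $q=0$ is not a special case of the
reduction.

For completeness we also recover, in a few lines each, the results
of~\cite{GJ08} near the origin (Corollary~\ref{cor:origin}) and the
equivalence with counting perfect matchings on the exceptional curve
$q=2$, $y<-1$ (Lemma~\ref{lem:matchings}). Neither is needed for (1)
or~(2). We do not treat the separate \#P-hardness result
of~\cite[Section~5]{GJ08}.

\section{Definitions and context}

\subsection{The Tutte polynomial and its approximation}

Graphs may have loops and parallel edges. For a graph $G=(V,E)$ and
$A\subseteq E$, write $\kappa(A)$ for the number of components of $(V,A)$,
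and $\nu(A)=|A|-|V|+\kappa(A)$ for its nullity. With the convention
$0^0=1$,
\[
T(G;x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(A)-\kappa(E)}(y-1)^{\nu(A)}.
\]
Gluing the components of $G$ together at one vertex does not change~$T$,
so we may restrict attention to connected graphs.
\begin{description}
\item[Name] $\tutte(x,y)$.
\item[Instance] A connected graph $G$.
\item[Output] $T(G;x,y)$.
\end{description}
The restriction to planar graphs is called $\planartutte(x,y)$.

We call a function $f$ \emph{hard to approximate} if some NP-hard problem
can be solved in polynomial time using any oracle that returns a rational
between $|f|/2$ and $2|f|$. An FPRAS for $f$ would simulate such an oracle
with high probability, giving $\NP\subseteq\mathrm{BPP}$ and hence
$\RP=\NP$. The only hardness results that we assume are two of Garey,
Johnson and Stockmeyer~\cite{GJS76}: it is NP-hard to compute the size of
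a minimum vertex cover of a planar graph, and the size of a maximum cut of
a graph. Both quantities are additive over components, so the inputs may
be taken to be connected.

\subsection{Previous work}

Exact evaluation was classified by Jaeger, Vertigan and
Welsh~\cite{JVW90}, and for planar graphs by Vertigan~\cite{Vertigan}.
On $H_1$ and $H_2$ the planar problem is solvable exactly in polynomial
time, so the exceptions in the planar part of~(2) are necessary.

In~\cite{GJ08}, the theorem for $y$ is proved by reduction from minimum
3-way cut. The theorem for $x$ is proved by reduction from 3-dimensional
matching, through a construction of Frederickson and Ja'Ja'~\cite{FJ81}.
Neither reduction is planar. Goldberg and Jerrum later used finely tuned
weights and planar independent sets to treat planar inputs in some
regions~\cite{GJ12}: these are $x<-1$, $y>1$ and its mirror image, the
part of the negative quadrant with $q>5$, and the lower branch of~$H_3$.
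Some regions are now known to be \#P-hard~\cite{GJ14,GGH22}, but those
arguments exploit changes of sign, and do not reach points such as
$(0,-5)$, where $|T|$ is a counting function. Closest in spirit to the
present work is that of Guo and Zhang~\cite{GZ26}. They show that
approximately counting $q$-colourings of planar graphs is NP-hard for
every integer $q\geq4$, by reduction from a planar optimisation problem,
and pass to flows by duality. Result~(2) includes the planar chromatic
polynomial at every rational $q>2$, a case whose complexity was noted as
open by Bencs, Huijben and Regts~\cite{BHR}.

We borrow several ideas. Shifts come from~\cite{JVW90}. The plan of
raising two weights to high powers, and the use of a weight that
annihilates subgraphs with a bridge, come from~\cite{GJ08}. The two
perfect matchings of an even cycle are a standard way to encode a Boolean
choice, and planar bridge-connectivity problems have been shown hard by
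forcing leaves to pair up (see, for example,~\cite{Akitaya}). Our
contribution is the graph of Section~\ref{sec:main}, whose optimal
subgraphs have an explicit flow polynomial for every~$q$.

\section{Regions of the plane in which approximation is hard}

A \emph{gadget} is a connected graph $J$ with two distinct terminal
vertices. It is \emph{planar} if it can be drawn in the plane with both
terminals on the outer face. For $A\subseteq E(J)$, let $\kappa^\circ(A)$
be the number of components of $(V(J),A)$ that contain no terminal. Let
$C$ be the sum of $(x-1)^{\kappa^\circ(A)}(y-1)^{\nu(A)}$ over the sets
$A$ that connect the terminals, and let $D$ be the same sum over the
remaining sets. If $C,D\neq0$, we say that $J$ \emph{shifts} $(x,y)$ to
\begin{equation}\label{eq:shift}
(x',y')=\Bigl(1+(x-1)\frac DC,\;1+(y-1)\frac CD\Bigr).
\end{equation}
This point again lies on $H_q$.

For $q\neq1$ this is the notion of shift used in~\cite{GJ08}. There it is
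described by the graph $K=J+e$, where $e$ joins the terminals. Splitting
the Tutte sum as above gives $T(K\setminus e)=C+(x-1)D$ and
$T(K/e)=(y-1)C+D$. Hence the denominators in their formulas for $x'$ and
$y'$ are $(1-q)C$ and $(1-q)D$, and those formulas reduce
to~(\ref{eq:shift}). (Any further components of $K$ would contribute a
factor that cancels.)

Put $s_k(z)=1+z+\dots+z^{k-1}$. A path of $k$ edges (a
\emph{$k$-stretch}) has $C=1$ and $D=s_k(x)$. A bundle of $k$ parallel
edges (a \emph{$k$-thickening}) has $C=s_k(y)$ and $D=1$. Both are planar,
and, when defined, they shift $(x,y)$ to
\begin{equation}\label{eq:rules}
\Bigl(x^k,\;1+\frac{y-1}{s_k(x)}\Bigr)
\qquad\text{and}\qquad
\Bigl(1+\frac{x-1}{s_k(y)},\;y^k\Bigr)
\end{equation}
respectively. The following theorem is proved in
Section~\ref{sec:reductions}.

\begin{theorem}\label{thm:shift}
Let $q\notin\{1,2\}$. Suppose that $(x,y)$ can be shifted to points
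$(x',y')$ and $(x'',y'')$ such that
\[
|x''|<1<|x'|\qquad\text{or}\qquad|y''|<1<|y'|.
\]
Then $\tutte(x,y)$ is hard to approximate. If both gadgets are planar
then so is $\planartutte(x,y)$.
\end{theorem}

\subsection{The two half-planes}

On $H_2$ no planar reduction can work, and we fall back on the argument
of Jerrum and Sinclair~\cite{JS93}, as does~\cite{GJ08}.

\begin{lemma}\label{lem:ising}
If $q=2$ and $0<|y|<1$ then $\tutte(x,y)$ is hard to approximate.
\end{lemma}

\begin{proof}
Let $G$ be connected with $n$ vertices. For $\sigma:V\to\{0,1\}$, let
$\mu(\sigma)$ be the number of monochromatic edges, and let $\mu$ be its
minimum. Expanding $y=1+(y-1)$ on each monochromatic edge gives
\[
\sum_\sigma y^{\mu(\sigma)}=\sum_{A\subseteq E}2^{\kappa(A)}(y-1)^{|A|}
=(x-1)(y-1)^n\,T(G;x,y).
\]
Thicken every edge $k$ times, where $k=O(n)$ is even and
$t=y^k<2^{-n-2}$. The left-hand side then lies in $[t^\mu,2^nt^\mu]$. An
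estimate within a factor of~$2$ therefore determines $\mu$, and with it
the size of a maximum cut.
\end{proof}

\begin{corollary}\label{cor:halfplanes}
If $q\notin\{1,2\}$, and $x<-1$ or $y<-1$, then $\planartutte(x,y)$ is
hard to approximate. If $q=2$ and $x<-1$ then $\tutte(x,y)$ is hard to
approximate.
\end{corollary}

\begin{proof}
Let $q\notin\{1,2\}$. Theorem~\ref{thm:shift} and~(\ref{eq:rules}) are
symmetric in $x$ and~$y$, so assume $x<-1$. Then $s_k(x)$ alternates in
sign and tends to infinity in modulus. If $y\neq1$, two consecutive long
stretches therefore give $y'>1$ and $0<y''<1$. If $y=1$, a large
thickening gives $x''=1+(x-1)/k\in(0,1)$, and a single edge gives
$x'=x$. In both cases Theorem~\ref{thm:shift} applies. Finally, if $q=2$
and $x<-1$ then $0<y<1$, and Lemma~\ref{lem:ising} applies.
\end{proof}

Apart from $H_1$, this leaves just one curve in the two half-planes. It
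is described by the following result of~\cite{GJ08}, which we reprove in
Section~\ref{sec:matchings}.

\begin{lemma}\label{lem:matchings}
If $q=2$ and $y<-1$ then $\tutte(x,y)$ and counting perfect matchings in
multigraphs are equivalent under approximation-preserving reductions.
\end{lemma}

An FPRAS for perfect matchings has recently been announced~\cite{OpenAI}.
Granting it, this curve is a true exception.

\subsection{Points near the origin}

The next corollary contains Lemmas~8--12 of~\cite{GJ08}. The constant
$32/27$ and the iteration in the proof are due to Jackson and
Sokal~\cite{JS09}, and were used for hardness in~\cite{GJ14}.

\begin{corollary}\label{cor:origin}
Let $|x|,|y|\leq1$, with $q\neq1$ and $(x,y)\notin\{-1,0\}^2$. Suppose
that either (a)~$|x|,|y|<1$ and $\min(2x+y,\,x+2y)<-1$, or
(b)~$q>32/27$. Then $\tutte(x,y)$ is hard to approximate.
\end{corollary}

\begin{proof}
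If $q=2$ then $-1<y<0$, and we use Lemma~\ref{lem:ising}. Otherwise it is
enough to reach one of the half-planes by a sequence of shifts, because,
by Lemma~\ref{lem:subst}(i) below, a point with $x\neq1$ that shifts to a
hard point is itself hard. In case~(a), a $2$-stretch gives
$y'=(x+y)/(1+x)<-1$, or a $2$-thickening gives $x'=(x+y)/(1+y)<-1$.

In case~(b), some coordinate has modulus in $(0,1)$. Taking its powers,
we reach infinitely many starting points on the branch $x,y<1$ of~$H_q$.
From each, apply $2$-stretches and $2$-thickenings alternately for as long
as both coordinates exceed~$-1$. We stay on the same branch, and each
completed pair of steps increases $u=1-x\in(\frac12,2)$ by
\[
\frac{u\,\bigl(q-u^2(2-u)\bigr)}{2u(2-u)-q}\geq\frac{q-32/27}{4},
\]
since $u^2(2-u)\leq32/27$ and the denominator lies in $(0,2)$. So after a
bounded number of steps some coordinate is at most~$-1$. The coordinates
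at each step are non-constant rational functions of the initial~$x$, so
only finitely many starting points lead to a coordinate equal to~$-1$.
\end{proof}

\section{The reduction}
\label{sec:reductions}

\subsection{Weighted flows}

For a connected graph $G=(V,E)$ with weights $w:E\to\mathbb{Q}$, define
\begin{equation}\label{eq:Phi}
\Phi(G;w)=\sum_{A\subseteq E}q^{\nu(A)}\prod_{e\notin A}(w_e-1).
\end{equation}
This is the multivariate Tutte polynomial~\cite{Sokal05}, normalised so
that it does not degenerate at $q=0$. Multiplying out the products gives
\begin{equation}\label{eq:flow}
\Phi(G;w)=\sum_{B\subseteq E}F(B)\prod_{e\notin B}w_e,
\quad\text{where}\quad
F(B)=\sum_{A\subseteq B}(-1)^{|B\setminus A|}q^{\nu(A)}.
\end{equation}
When $q$ is a positive integer, there are $q^{\nu(A)}$ flows with values
in $\mathbb{Z}_q$ that vanish outside~$A$. By inclusion--exclusion, $F(B)$
then counts the nowhere-zero flows on~$B$. Since $F(B)$ is a polynomial
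in~$q$, any formula for it obtained by counting flows is valid for
all~$q$. In particular, $F(B)=0$ if $B$ has a bridge, and $F(B)$ is
unchanged by subdividing an edge. It follows from~(\ref{eq:flow}) that an
edge of weight $z^k$ may be replaced by a path of $k$ edges of weight~$z$
without changing~$\Phi$.

Given a gadget $J_e$ for each $e\in E$, let $G[J]$ be obtained by
replacing each edge $e$ with $J_e$, the terminals being identified with
the ends of~$e$. If $G$ is a plane graph, we identify its edges with those
of its dual~$G^*$.

\begin{lemma}\label{lem:subst}
Suppose that each $J_e$ shifts $(x,y)$ to $(x_e,y_e)$, with associated
sums $C_e$ and $D_e$. Let $\nu_0$ be the nullity of~$G$.
\begin{enumerate}[(i)]
\item If $x\neq1$ then
$T(G[J];x,y)=(x-1)^{-\nu_0}\bigl(\prod_eC_e\bigr)\,\Phi(G;(x_e)_{e\in E})$.
\item If $y\neq1$ and $G$ is plane then
$T(G^*[J];x,y)=(y-1)^{-\nu_0}\bigl(\prod_eD_e\bigr)\,\Phi(G;(y_e)_{e\in E})$.
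\end{enumerate}
\end{lemma}

\begin{proof}
An edge set of $G[J]$ is a union of sets $A_e\subseteq E(J_e)$. Let $A$
consist of those $e$ for which $A_e$ connects the terminals. The union has
$\kappa(A)+\sum_e\kappa^\circ(A_e)$ components, and hence nullity
$\nu(A)+\sum_e\nu(A_e)$. Therefore
\begin{equation}\label{eq:subst}
T(G[J];x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(A)-1}(y-1)^{\nu(A)}
\prod_{e\in A}C_e\prod_{e\notin A}D_e.
\end{equation}
Substituting $\kappa(A)-1=\nu(A)+|E\setminus A|-\nu_0$ and
$(x-1)D_e=(x_e-1)C_e$ gives~(i).

By Euler's formula, passing from $A$ in $G$ to $E\setminus A$ in $G^*$
interchanges $\kappa-1$ and~$\nu$. So $T(G^*[J];x,y)$ is the right-hand
side of~(\ref{eq:subst}) with $x$ and $y$ interchanged and with $C_e$ and
$D_e$ interchanged. The same calculation now gives~(ii).
\end{proof}

Thus both halves of Theorem~\ref{thm:shift} lead to the same problem.
\begin{description}
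\item[Name] $\planarflow(q;a,b)$.
\item[Instance] A connected plane graph $G=(V,E)$ with weights
$w:E\to\{a,b\}$.
\item[Output] $\Phi(G;w)$.
\end{description}

\subsection{Proof of Theorem~\ref{thm:shift}}
\label{sec:main}

\begin{lemma}\label{lem:main}
Let $q,a,b$ be rationals with $q\notin\{1,2\}$ and $|a|<1<|b|$. Then
$\planarflow(q;a,b)$ is hard to approximate.
\end{lemma}

\begin{proof}
Let $G$ be a connected simple plane graph with $m\geq1$ edges, and let
$\tau\leq m$ be the size of a minimum vertex cover. We show how to
compute~$\tau$.

\medskip\noindent\emph{The construction.}
Replace each vertex $v$, of degree $d$ say, by a \emph{ring}: a cycle
$v_1v_2\dots v_{4d}$, drawn clockwise around~$v$. The $i$th edge at $v$ in
clockwise order is allotted the vertices $v_{4i-3},\dots,v_{4i}$, which we
call its positions $1,\dots,4$ at~$v$. Replace each edge $uv$ by four
parallel \emph{strands}, joining its position $j$ at $u$ to its position
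$5-j$ at~$v$. Subdivide the two middle strands once each, and join the two
new vertices by a \emph{rung} (Figure~\ref{fig:gadget}). The result is a
connected plane graph $\Ghat$ with $N=15m$ edges. Let $E_0$ be the set of
edges that are not in rings.

\begin{figure}[ht]
\centering
\newcommand{\strands}{%
 \foreach \y in {0,1,2,3}{\draw (0,\y)--(3,\y);
   \fill (0,\y) circle (3.5pt); \fill (3,\y) circle (3.5pt);}
 \draw (1.5,1)--(1.5,2);
 \fill (1.5,1) circle (3.5pt); \fill (1.5,2) circle (3.5pt);
 \node at (0,4.3) {$u$}; \node at (3,4.3) {$v$};}
\begin{tikzpicture}[scale=0.6]
 \begin{scope}
  \strands
  \draw[dashed] (0,-0.7)--(0,3.7) (3,-0.7)--(3,3.7);
  \foreach \j in {1,2,3,4}{
    \node[left] at (0,4-\j) {\small\j};
    \node[right] at (3,\j-1) {\small\j};}
 \end{scope}
 \begin{scope}[xshift=6.5cm]
  \strands
  \draw[ultra thick] (0,0)--(0,1) (0,2)--(0,3) (3,0)--(3,1) (3,2)--(3,3);
 \end{scope}
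 \begin{scope}[xshift=13cm]
  \strands
  \draw[ultra thick] (0,0)--(0,1) (0,2)--(0,3)
     (3,-0.7)--(3,0) (3,1)--(3,2) (3,3)--(3,3.7);
 \end{scope}
\end{tikzpicture}
\caption{Left: the strands and rung of an edge $uv$, with the rings
dashed. Centre: with $M_u$ and $M_v$, the rung is a bridge. Right: with
$M'_v$, the rung lies on a $4$-cycle.}
\label{fig:gadget}
\end{figure}

The ring of $v$ has two perfect matchings,
\[
M_v=\{v_1v_2,\,v_3v_4,\,\dots,\,v_{4d-1}v_{4d}\},\qquad
M'_v=\{v_2v_3,\,v_4v_5,\,\dots,\,v_{4d}v_1\}.
\]
Give the edge $v_{4d}v_1$ \emph{cost}~$3$, and every other edge of the
ring cost~$2$. Let $c(B)$ be the total cost of the ring edges in a
set~$B$. For $S\subseteq V(G)$, put
\[
B_S=E_0\cup\bigcup_{v\in S}M'_v\cup\bigcup_{v\notin S}M_v,
\qquad\text{so that}\quad c(B_S)=8m+|S|.
\]
Deleting the rungs from $B_S$ leaves a $2$-regular graph. We call its
components \emph{circuits}, and write $L(S)\leq4m$ for their number. We
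need three facts.

\medskip\noindent\textbf{Claim 1.}
\emph{If $E_0\subseteq B$ and $F(B)\neq0$ then $c(B)\geq8m+\tau$, with
equality only if $B=B_S$ for a minimum vertex cover~$S$.}

The set $B$ has no bridge, so every ring vertex meets a ring edge of~$B$.
Thus the part of $B$ in the ring of $v$ is either $M_v$, of cost $4d$, or
$M'_v$, of cost $4d+1$, or a set of more than $2d$ edges, of cost at least
$4d+2$. Let $S$ be the set of vertices at which it is not~$M_v$. Then
$c(B)\geq8m+|S|$, with equality only if $B=B_S$. If some edge $uv$ had
neither end in~$S$, then the strands leaving its positions $1$ and $2$ at
$u$ would close up into a cycle attached to the rest of $B$ only by the
rung. The rung would be a bridge. So $S$ is a vertex cover, and the claim
follows.

\medskip\noindent\textbf{Claim 2.}
\emph{If $S$ is a vertex cover then $F(B_S)=(q-1)^{L(S)}(q-2)^m$.}

For each edge $e$ of $G$ choose an end $v\in S$. Since $M'_v$ joins
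positions $2$ and $3$ of~$e$, the ends of the rung of $e$ are joined by a
three-edge path $P_e$ inside one circuit. These $m$ paths are
vertex-disjoint, so every circuit has an edge outside them. A flow on
$B_S$ is obtained, in exactly one way, by sending a value $z$ round each
circuit and a value $r_e$ round each $4$-cycle formed by $P_e$ and its
rung. With suitable orientations, the rung carries $r_e$, the path $P_e$
carries $z-r_e$, and the other edges of the circuit carry~$z$. The flow is
nowhere zero exactly when each $z$ is non-zero and each $r_e$ avoids $0$
and the relevant~$z$. This gives the stated count.

\medskip\noindent\textbf{Claim 3.}
\emph{The parity of $L(S)$ depends only on $|S|$.}

Every strand and every ring edge joins an odd-numbered ring vertex to an
even-numbered one. Direct strands from odd to even, and ring edges from
even to odd. Then the circuits of $B_S$ are directed cycles, and they
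correspond to the cycles of the permutation that sends each strand to the
next. Changing $M_v$ to $M'_v$ composes this permutation with a cyclic
permutation of the $2d$ strands leaving the ring of~$v$. That permutation
is odd, so the number of cycles changes parity. Hence
$L(S)\equiv L(\emptyset)+|S|\pmod2$.

\medskip\noindent\emph{The estimate.}
Let $R=4\max\{1,|q|,|q-1|^{-1},|q-2|^{-1}\}$, and let $\Lambda$ be the sum
of $F(B_S)$ over all minimum vertex covers~$S$. By Claims~2 and~3, the
terms of $\Lambda$ have the same sign, and each has modulus at least
$R^{-N}$. Together with the definition of $F$ in~(\ref{eq:flow}), this
gives
\begin{equation}\label{eq:bounds}
R^{-N}\leq|\Lambda|\leq\sum_{B\subseteq E(\Ghat)}|F(B)|\leq R^N.
\end{equation}
Choose positive integers $k=O(m)$ and $\ell=O(m^2)$ so that $t=b^{-k}$ and
$s=a^\ell$ satisfy $|t|\leq R^{-4N}$ and $|s|\leq|t|^N$. Give each edge of
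$E_0$ weight~$s$, and each ring edge of cost $j$ weight $t^{-j}$. These
weights are powers of $a$ and~$b$, so subdivision turns $(\Ghat,w)$ into
an instance of $\planarflow(q;a,b)$ of polynomial size with the same
value. By~(\ref{eq:flow}),
\[
f:=t^{\,c(E(\Ghat))}\,\Phi(\Ghat;w)
=\sum_BF(B)\,t^{c(B)}s^{|E_0\setminus B|}.
\]
Put $\gamma=8m+\tau$, and note that $\gamma<N$. The minimum vertex covers
contribute $\Lambda t^\gamma$ to~$f$. By Claim~1 and the choice of~$s$,
every other term has modulus at most $|F(B)|\,|t|^{\gamma+1}$. So
by~(\ref{eq:bounds}),
\[
|f/t^\gamma-\Lambda|\leq R^N|t|\leq|\Lambda|/2.
\]
An estimate of $|f|$ within a factor of~$2$ therefore lies strictly
between $R^{-2N}|t|^\gamma$ and $R^{2N}|t|^\gamma$. These intervals are
disjoint for distinct integers~$\gamma$, since $|t|\leq R^{-4N}$. The
estimate thus determines $\gamma$, and hence~$\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
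Suppose first that $|x''|<1<|x'|$. Then $x\neq1$ by~(\ref{eq:shift}).
Given an instance $(G,w)$ of $\planarflow(q;x'',x')$, let $J_e$ be
whichever of the two gadgets has $x_e=w_e$. By Lemma~\ref{lem:subst}(i),
$T(G[J];x,y)$ is an easily computed non-zero multiple of $\Phi(G;w)$, so
Lemma~\ref{lem:main} gives the result. If instead $|y''|<1<|y'|$, argue in
the same way with $\planarflow(q;y'',y')$, the graph $G^*[J]$ and
Lemma~\ref{lem:subst}(ii). When the gadgets are planar, so are $G[J]$ and
$G^*[J]$.
\end{proof}

\subsection{The curve $q=2$, $y<-1$}
\label{sec:matchings}

The constructions here are essentially those of~\cite{GJ08}, the second
going back to Fisher~\cite{Fisher}.

\begin{proof}[Proof of Lemma~\ref{lem:matchings}]
Note that $0<x<1$. Since $q=2$, we have $F(B)=1$ if $B$ is \emph{even}
(has all degrees even), and $F(B)=0$ otherwise.

Let $G$ have $2n$ vertices, $m$ edges and $P$ perfect matchings. We can
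test in polynomial time whether $P=0$, so assume $P\geq1$. Form $\Ghat$ by
joining a new vertex to all the others by edges of weight~$s$, and give
the old edges weight $1/t$, where $0<s\leq t^{n+1}<1$. An even set that
contains all the new edges contains at least $n$ old ones, and those with
exactly $n$ correspond to the perfect matchings. So by~(\ref{eq:flow}),
\[
|t^{m-n}\Phi(\Ghat;w)-P|\leq2^{m+2n}t.
\]
Take $s$ to be a power of~$x$, and $1/t$ to be a power of
$1+2/(y^2-1)>1$, which is the first coordinate after a $2$-thickening.
Exponents polynomial in $m$, $n$ and $\log\varepsilon^{-1}$ make the error
at most~$\varepsilon$. Subdivision and Lemma~\ref{lem:subst}(i) complete
the reduction to $\tutte(x,y)$.

Conversely, by Lemma~\ref{lem:subst}(i) with single edges as gadgets,
$T(G;x,y)$ is a known multiple of
$\sum_{B\text{ even}}x^{|E\setminus B|}$. Replace each vertex of degree
$d$ by $d$ disjoint triangles. Attach one of its $d$ edges to the first
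corner of each triangle, and link the third corner of each triangle to the
second corner of the next, forming a chain. A matching can be completed
inside a triangle exactly when an odd number of its corners are matched
outside it, and the completion is then unique. Working along the chains,
we see that a set of original edges extends to a perfect matching exactly
when its complement in $E$ is even, and that it extends uniquely. Now
write $x=p/r$ with $p,r$ positive integers, and replace each original edge
by a three-edge path with multiplicities $p$, $r$ and~$1$. The resulting
multigraph has $r^{|E|}\sum_{B\text{ even}}x^{|E\setminus B|}$ perfect
matchings.
\end{proof}

\end{document}
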